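\documentclass[11pt,reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\II}{II}

\title[Decomposing 3-manifolds with quadratic decay]{A short proof of the decomposition of 3-manifolds of positive scalar curvature with quadratic decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Scalar curvature, quadratic decay, fill radius, connected sum.}

\begin{document}

\begin{abstract}
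Balacheff, Gil Moreno de Mora Sard\`a and Sabourau showed that a complete orientable 3-manifold of positive scalar curvature with at most $C$-quadratic decay, $C>64\pi^2$, is a possibly infinite connected sum of spherical manifolds and copies of $\Sp^2\times\Sp^1$. We give a short proof, valid in Chen's optimal range $C>\frac23$. One estimate on least-area discs and a count of intersection points modulo 2 show that every compact set is enclosed by spheres. The same statement, applied to a cyclic cover, excludes aspherical summands. The argument also proves the curvature-free version of the theorem, with the optimal bound on the growth of the fill radius.
\end{abstract}

\maketitle

\section{Introduction}

Which 3-manifolds carry a complete metric of positive scalar curvature? For closed orientable manifolds, this question of Yau was settled by the work of Schoen--Yau \cite{SY79}, Gromov--Lawson \cite{GL83} and Perelman \cite{Per}. They are the connected sums of copies of $\Sp^2\times\Sp^1$ and of \emph{spherical manifolds}, that is, quotients of the round 3-sphere by free isometric actions. An open 3-manifold may have no prime decomposition at all. Nevertheless, Gromov \cite{Gro23} and J.~Wang \cite{Wan25} obtained the same description, with infinite sums allowed, when the scalar curvature is uniformly positive. This note concerns the case where it may tend to zero.

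Throughout, $M$ is a connected manifold without boundary, $x\in M$ is a basepoint and $p\colon\tilde M\to M$ is the universal Riemannian cover. We write $B(x,R)$ for a closed ball and $U(Z,R)$ for the closed $R$-neighbourhood of a set $Z$.

\begin{definition}
Let $M$ be a complete orientable Riemannian 3-manifold.
\begin{enumerate}
\item Its scalar curvature has \emph{at most $C$-quadratic decay at infinity} if $\scal>C/d(x,\cdot)^2$ outside a compact set.
\item It is a \emph{possibly infinite connected sum} of members of a family $\mathcal F$ if it can be cut along a locally finite system of disjoint embedded 2-spheres so that each part, with its boundary spheres capped off by balls, belongs to $\mathcal F$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:main}
A complete orientable Riemannian 3-manifold whose scalar curvature is positive and has at most $C$-quadratic decay at infinity, with $C>\frac23$, is a possibly infinite connected sum of spherical manifolds and copies of $\Sp^2\times\Sp^1$.
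\end{theorem}

For $C>64\pi^2$, this is the main theorem of Balacheff, Gil Moreno de Mora Sard\`a and Sabourau \cite[Theorem 1.3]{BGS25}. The constant $\frac23$ and its optimality are due to Chen \cite{Che26}. In \cite{BGS25} the theorem is derived from a statement without curvature, which our proof covers as well.

\begin{definition}\label{de:fill}
The fill radius of $\tilde M$ has \emph{at most $c$-linear growth at infinity} if, for all large $R$, every closed curve $\gamma\subset p^{-1}(B(x,R))$ is contractible in $U(\gamma,cR)$.
\end{definition}

\begin{theorem}\label{th:fill}
If $M$ is a complete orientable Riemannian 3-manifold and the fill radius of $\tilde M$ has at most $c$-linear growth at infinity, with $c<1$, then $M$ is a possibly infinite connected sum of spherical manifolds and copies of $\Sp^2\times\Sp^1$.
\end{theorem}

This was proved for $c<\frac13$ in \cite{BGS25}. It fails for $c=1$; see Remark \ref{re:sharp}.
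\medskip

The earlier proofs have two parts: one exhausts $M$ by domains bounded by spheres, and then one rules out aspherical summands. In \cite{BGS25}, this goes through simple connectedness at infinity on contractible curves, a localised compression of surfaces, a diameter bound for level sets of distance functions, and a theorem on the ends of subgroups of $\pi_1(M)$. Chen's proof, the shortest we know of, uses the existence and regularity theory of $\mu$-bubbles for the first part. For the second part, it quotes a separate obstruction theorem of Chen--Chu--Zhu \cite{CCZ23}. A third route is to construct a metric of uniformly positive scalar curvature by solving a prescribed mean curvature equation, as Z.~Wang and Zhu do \cite{WZ26}, and then to quote the theorem of Gromov and J.~Wang.

None of these tools is needed here, thanks to two observations. First, the required spheres are already present in the prime decomposition of a thick compact shell: an arc crossing the shell and avoiding them would lead to a parity contradiction. Second, the hypotheses pass to all covers of $M$, and the first part, applied to a cyclic cover, implies the second. Apart from textbook material, we use only the classical solution of the Plateau problem (Theorem \ref{th:plateau}), and the results of Kneser, Papakyriakopoulos and Perelman on compact 3-manifolds on which all the proofs rely (Theorem \ref{th:classical}).

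Several ideas are borrowed. Deducing the decomposition from fillings in $\tilde M$ is the idea of \cite{BGS25}. Fill radius bounds go back to \cite{GL83,SY83}, and were adapted to decaying curvature in \cite{Wan19,BGS25}. Our Lemma \ref{le:disc} is the weighted geodesic argument of Schoen--Yau \cite{SY83}, with a test function solving the Euler equation that also appears in \cite{Che26}. Cutting off a surface far from a line and filling in its boundary is a device from the study of closed aspherical manifolds \cite{SY87,CL24,Gro20}; we apply it to a compact arc. For other work on linking and curvature decay, see \cite{Ori26}. Finally, covers with cyclic fundamental group were used against aspherical summands in \cite{GL83}; see also \cite{Wan25}.
\medskip

Section \ref{se:discs} contains all the geometry of the proof. We construct the spheres in Section \ref{se:spheres}, exclude aspherical summands in Section \ref{se:aspherical}, and conclude in Section \ref{se:proof}.

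\section{Scalar curvature and filling discs}\label{se:discs}

A \emph{domain} is a compact 3-dimensional submanifold with smooth boundary, not necessarily connected. A \emph{disc} is a continuous map defined on the closed unit disc $\D$.

\begin{definition}
A complete connected orientable Riemannian 3-manifold $M$ is \emph{admissible} if one of the following holds:
\begin{itemize}
\item[(a)] $\scal>C/\rho^2$ for some $C>\frac23$ and some 1-Lipschitz function $\rho\colon M\to[1,\infty)$;
\item[(b)] the fill radius of $\tilde M$ has at most $c$-linear growth at infinity for some $c<1$.
\end{itemize}
\end{definition}

The manifolds of Theorem \ref{th:main} satisfy (a), with $\rho$ equal to $d(x,\cdot)$ plus a large constant. Moreover, \emph{every connected Riemannian cover of an admissible manifold is admissible}. For (a), pull back $\rho$. For (b), note that the universal cover is unchanged and that balls project into balls of the same radius.

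\begin{theorem}[Morrey \cite{Mor48}, Osserman \cite{Oss70}, Gulliver \cite{Gul73}]\label{th:plateau}
In a closed Riemannian 3-manifold, every contractible smooth simple closed curve bounds a disc of least area, which is a smooth immersion on the interior of $\D$.
\end{theorem}

\begin{lemma}\label{le:disc}
Let $X$ be a complete simply connected Riemannian 3-manifold satisfying \textup{(a)}. Write $C=\frac83(\frac14+\omega^2)$ with $\omega>0$, and let $\lambda=e^{\pi/\omega}$. Then every smooth simple closed curve $\gamma\subset X$ bounds a disc in
\[
V=\big\{y\in X \;\big|\; d(y,\gamma)<\lambda\min\{\rho(y),m\}\big\},\qquad\text{where } m=\max_\gamma\rho .
\]
\end{lemma}

\begin{proof}
The set $V$ is a bounded open neighbourhood of $\gamma$. Take a domain whose interior contains $\overline V$ and a disc bounded by $\gamma$, and extend its metric smoothly to its double. Let $f$ be a least-area disc bounded by $\gamma$ in this closed manifold. Suppose that $E=\D-f^{-1}(V)$ is nonempty. It is a compact subset of $\intt\D$. Put $\varepsilon=1/(\lambda+1)$, and choose a closed round disc $\Sigma\subset\intt\D$ with $E\subset\intt\Sigma$ and $f(\partial\Sigma)\subset U(\gamma,\varepsilon)$.

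Let $g$ be the induced metric on $\intt\D$ and $\kappa$ its Gauss curvature. By the Gauss equation, $\Ric(\nu,\nu)+|\II|^2\geq\frac12\scal-\kappa$, where $\nu$ is the unit normal. Since $f$ is stable, the operator $-\Delta+\kappa-\frac12\scal$ is therefore nonnegative on compactly supported functions. Its first Dirichlet eigenfunction $u$ on a disc slightly larger than $\Sigma$ satisfies $u>0$ and $\Delta u\leq(\kappa-\frac12\scal)u$ on $\Sigma$. So the Gauss curvature $\hat\kappa$ of $u^2g$ satisfies
\begin{equation}\label{eq:curvature}
u^2\hat\kappa=\kappa-\Delta\log u\geq\tfrac12\scal+|\nabla\log u|^2 .
\end{equation}

Take a shortest path from $E$ to $\partial\Sigma$ for the metric $u^2g$. Its interior avoids $E\cup\partial\Sigma$. Hence it is a geodesic, and its image under $f$ runs in $\overline V$ from a point $y\notin V$ to a point $z\in U(\gamma,\varepsilon)$. Let $a=\min\{\rho(y),\rho(z)\}$. Since $\rho(z)\leq m+\varepsilon$, the $g$-length of the path is at least
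\[
\lambda\min\{\rho(y),m\}-\varepsilon\;\geq\;\lambda(a-\varepsilon)-\varepsilon\;=\;\lambda a-1\;\geq\;\lambda a-a .
\]
Parametrise the path by $g$-arclength $t$, starting with $t=a$ at an endpoint where $\rho=a$. It is then defined on $[a,\lambda a]$. There we have $\rho\leq t$, and so $\scal>C/t^2$.

The function $\phi(t)=\sqrt t\,\sin(\omega\log(t/a))$ vanishes at $a$ and $\lambda a$, and solves $-\frac83\phi''=C\phi/t^2$. Apply the second variation formula for $u^2g$-length to $\sqrt u\,\phi$ times the unit normal of the geodesic. With $w=(\log u)'$, and using \eqref{eq:curvature}, we get
\[
0\leq\int_a^{\lambda a}\Big(\big((\sqrt u\,\phi)'\big)^2-u^2\hat\kappa\,(\sqrt u\,\phi)^2\Big)\frac{dt}{u}
\leq\int_a^{\lambda a}\Big(\big(\phi'+\tfrac12w\phi\big)^2-w^2\phi^2-\tfrac12\scal\,\phi^2\Big)dt .
\]
Now $(\phi'+\frac12w\phi)^2-w^2\phi^2=\frac43\phi'^2-\frac13(\phi'-\frac32w\phi)^2\leq\frac43\phi'^2$. Therefore
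\[
\int_a^{\lambda a}\scal\,\phi^2\,dt\leq\frac83\int_a^{\lambda a}\phi'^2\,dt=\int_a^{\lambda a}\frac{C}{t^2}\,\phi^2\,dt ,
\]
which contradicts $\scal>C/t^2$.
\end{proof}

From now on, admissibility is used only through the following statement.

\begin{proposition}\label{pr:filling}
Let $M$ be admissible and let $B\subset M$ be compact. There are a domain $K$ with $B\subset\intt K$ and a constant $D$ such that every smooth simple closed curve $\gamma\subset p^{-1}(\partial K)$ bounds a disc in $U(\gamma,D)-p^{-1}(B)$.
\end{proposition}

\begin{proof}
In case (a), take $K$ with $U(B,\lambda\max_B\rho)\subset\intt K$, and let $D=\lambda\max_K\rho$. Apply Lemma \ref{le:disc} to $\tilde M$ and $\rho\circ p$. The set $V$ lies in $U(\gamma,D)$. It contains no point $y\in p^{-1}(B)$, because such a point has $d(y,\gamma)>\lambda\rho(p(y))$.

In case (b), take $R$ so large that $U(B,cR)\subset B(x,R-2)$. Take $K$ with $B(x,R-1)\subset K\subset B(x,R)$, and let $D=cR$. Then $\gamma$ is contractible in $U(\gamma,D)$, which misses $p^{-1}(B)$.
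\end{proof}

\section{Filling discs and exhaustion by domains with spherical boundaries}\label{se:spheres}

Let $N$ be a connected orientable 3-manifold, possibly with boundary. A \emph{piece} of $N$ is a connected domain $Y\subset N$ whose boundary consists of components of $\partial N$ and of 2-spheres lying in $\intt N$. We call the latter the \emph{cutting spheres} of $Y$. Gluing a ball to each cutting sphere turns $Y$ into a manifold $\hat Y$.

\begin{theorem}\label{th:classical}
Let $N$ be a compact connected orientable 3-manifold.
\begin{enumerate}
\item Finitely many disjoint separating spheres in $\intt N$ cut $N$ into pieces $Y$ such that either $\hat Y\cong\Sp^2\times\Sp^1$ or $\pi_2(\hat Y)=0$.
\item If $N$ is closed and $\pi_1(N)$ is finite, then $N$ is spherical.
\end{enumerate}
\end{theorem}

The first item is Kneser's prime decomposition combined with Papakyriakopoulos' Sphere Theorem; see \cite[Chapters 3 and 4]{Hem76}. The second is due to Perelman \cite{Per}.

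Homology is taken with coefficients in $\Z/2$. A \emph{proper path} in a 3-manifold is a compact path with both ends on the boundary, or a proper map defined on $\R$. Its mod 2 intersection number with a compact 2-cycle depends only on the homology class of the cycle. The next lemma is a form of the standard description of $\pi_2$ of a connected sum.

\begin{lemma}\label{le:parity}
Let $Y$ be a piece of $N$ with $\pi_2(\hat Y)=0$. Let $\sigma$ be a proper path in the universal cover $\tilde N$, whose projection lies in $Y$ and avoids the cutting spheres. Then $\sigma$ has even intersection number with every compact 2-cycle of $\tilde N$.
\end{lemma}

\begin{proof}
Let $\tilde Y$ be the component of the preimage of $Y$ containing $\sigma$, and let $W$ be the closure of $\tilde N-\tilde Y$. By van Kampen's theorem, $\pi_1(Y)=\pi_1(\hat Y)$ injects into $\pi_1(N)$. So the universal cover $P$ of $\hat Y$ is obtained from $\tilde Y$ by attaching a disjoint union $Q$ of balls along $\tilde Y\cap W$. Excision, the exact sequence of $(P,Q)$ and Hurewicz's theorem give
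\[
H_2(\tilde N,W)\cong H_2(P,Q)\cong H_2(P)=0 .
\]
Thus every 2-cycle is homologous to a cycle in $W$, and $W$ is disjoint from $\sigma$.
\end{proof}

\begin{proposition}\label{pr:spheres}
Every compact subset $B$ of an admissible manifold $M$ lies in the interior of a domain whose boundary components are spheres.
\end{proposition}

\begin{proof}
We may assume that $B$ is a domain. Take $K$ and $D$ from Proposition \ref{pr:filling}, and a domain $L$ with $U(K,D)\subset\intt L$. Cut each component of the shell $L-\intt B$ into pieces by Theorem \ref{th:classical}(1). It suffices to show that no piece meets both $\partial B$ and $\partial L$. Indeed, the union of $B$ and the pieces meeting $\partial B$ is then bounded by cutting spheres.

Suppose that a piece $Y$ of a component $N$ of the shell meets both. Since $\hat Y$ has boundary, $\pi_2(\hat Y)=0$. Join $\partial B$ to $\partial L$ by an embedded arc in $Y$ which avoids the cutting spheres and is transverse to $\partial K$. It starts inside $K$ and ends outside, so it crosses $\partial K$ an odd number of times. Lift it to an arc $\alpha\subset\tilde M$, and let $\bar N$ be the component of $p^{-1}(N)$ containing $\alpha$. Some component $S$ of $p^{-1}(\partial K)$ meets $\alpha$ an odd number of times. As $\tilde M$ is complete, $S\cap U(\alpha,D)$ is compact, so it lies in the interior of a compact connected subsurface $F\subset S$.

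By Proposition \ref{pr:filling}, every smooth simple closed curve $\gamma\subset F$ bounds a disc in $U(\gamma,D)$ which projects into $U(K,D)-B$. This disc lies in $\intt\bar N$. When $\gamma$ is a component of $\partial F$, we have $d(\gamma,\alpha)>D$, so the disc misses $\alpha$. Attach these discs to $F$ along $\partial F$. We obtain a closed connected surface $Z$ and a map $f\colon Z\to\intt\bar N$ which meets $\alpha$ transversally, an odd number of times.

The group $\pi_1(Z)$ is normally generated by simple closed curves of $F$, and we have just seen that these are contractible in $\bar N$. Hence $f$ lifts to the universal cover $\tilde N$ of $\bar N$, which is also that of $N$. The lifted surface meets the full preimage of $\alpha$ an odd number of times. So it has odd intersection number with some lift of $\alpha$, contradicting Lemma \ref{le:parity}.
\end{proof}

\section{Cyclic covers and aspherical summands}\label{se:aspherical}

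\begin{proposition}\label{pr:finite}
Let $Y$ be a piece of an admissible manifold $M$. If $\pi_2(\hat Y)=0$, then $\pi_1(\hat Y)$ is finite.
\end{proposition}

\begin{proof}
Suppose not. The universal cover $P$ of the closed manifold $\hat Y$ is then a noncompact 2-connected 3-manifold. So $P$ is contractible, and $\pi_1(\hat Y)$ is torsion-free \cite[Proposition 2.45]{Hat02}. A noncontractible loop in $\intt Y$ thus generates a subgroup $G\cong\Z$ of $\pi_1(\hat Y)=\pi_1(Y)\subset\pi_1(M)$. It lifts to a loop $\ell$ in the cover $M'=\tilde M/G$. Let $Y'\subset M'$ be the component of the preimage of $Y$ containing $\ell$. Capping off $Y'$ gives $P/G$, which is homotopy equivalent to a circle and so is not a closed 3-manifold. Hence $Y'$ is noncompact, and $\intt Y'$ contains a ray $\tau$ which starts on $\ell$ and is proper in $M'$.

The cover $M'$ is admissible. By Proposition \ref{pr:spheres}, the loop $\ell$ lies in the interior of a domain $K\subset M'$ bounded by spheres. After a small perturbation, $\tau$ crosses $\partial K$ transversally, an odd number of times. Consider the path $\R\to\intt Y'$ which winds around $\ell$ periodically for negative times and follows $\tau$ for positive times. Let $\sigma$ be a lift of it to $\tilde M$. This is a proper path, because $\ell$ has infinite order and $\tau$ is proper. It crosses the preimage of $\partial K$ an odd number of times. This preimage is a disjoint union of spheres, so $\sigma$ crosses one of them an odd number of times. This contradicts Lemma \ref{le:parity} with $N=M$.
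\end{proof}

\section{Proof of the two decomposition theorems}\label{se:proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:fill}]
In both cases the manifold $M$ is admissible. By Proposition \ref{pr:spheres}, it is exhausted by domains $K_i$ bounded by spheres, with $K_0=\emptyset$ and $K_{i-1}\subset\intt K_i$. Cap off each component of each $K_i-\intt K_{i-1}$ and apply Theorem \ref{th:classical}(1), isotoping the new spheres off the caps. Together with the components of the $\partial K_i$, these spheres form a locally finite disjoint system. It cuts $M$ into pieces $Y$ for which $\hat Y$ is closed, and either $\hat Y\cong\Sp^2\times\Sp^1$ or $\pi_2(\hat Y)=0$. In the second case $\pi_1(\hat Y)$ is finite by Proposition \ref{pr:finite}, so $\hat Y$ is spherical by Theorem \ref{th:classical}(2).
\end{proof}

\begin{remark}\label{re:sharp}
Neither constant can be improved. The manifold $\R^2\times\Sp^1$ is not a connected sum of the above kind \cite[Section 8]{BGS25}. For each $C<\frac23$, it has a complete metric of positive scalar curvature with at most $C$-quadratic decay \cite{Che26}. Moreover, its flat product metric satisfies Definition \ref{de:fill} with $c=1$. Indeed, a closed curve $\gamma\subset p^{-1}(B(x,R))$ lies within distance $R$ of the line of $\R^3$ containing $p^{-1}(x)$. It can be pushed orthogonally onto a segment of that line, and contracted there, without leaving $U(\gamma,R)$.
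\end{remark}

\end{document}
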